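\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\title[The DCC for Chow--Mumford volumes]
{The descending chain condition for Chow--Mumford volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\coeff}{\operatorname{coeff}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We consider stable families of maximal variation with normal general fiber, of fixed relative dimension and with coefficients in a DCC set. Over projective bases of a fixed dimension $d\geq 2$, their Chow--Mumford volumes satisfy the descending chain condition, and the families with a given Chow--Mumford volume have bounded fibers. Nothing is assumed about the volume of the fibers. We also bound the relative volume from below over bases of any dimension and compare it with the Chow--Mumford volume, which answers a question of Codogni, Patakfalvi, and Tasin.
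\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Hacon, M\textsuperscript{c}Kernan, and Xu proved that the volumes of log canonical pairs of fixed dimension, with coefficients in a set satisfying the descending chain condition (DCC), again satisfy the DCC (see \cite[Theorem 1.3]{hmx14}). Our goal is the following analogue for the volume of the natural polarization on the base of a stable family.

\begin{thm}[DCC for Chow--Mumford volumes]\label{thm-dcc}
Fix integers $n\geq 1$ and $d\geq 2$, and a DCC set $\Lambda\subset [0,1]\cap \mathbb Q$. Then the set
$$
\left\{\lambda_f^d \;\middle|\; f\in \mathcal S(n,d,\Lambda)\right\}
$$
of Chow--Mumford volumes satisfies the DCC.
\end{thm}

The notation is as follows. Stable families are recalled in Section \ref{sec3}.

\begin{defn}\label{def-S}
Let $f:(X,\Delta)\to B$ be a stable family of relative dimension $n$ over a normal projective variety of dimension $d\geq 1$. We write $L=K_{X/B}+\Delta$ and
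$$
v(f)=L^n\cdot X_b,\qquad w(f)=L^{n+d},\qquad \lambda_f=f_*(L^{n+1}).
$$
These are the {\em fiber volume}, the {\em relative volume}, and the {\em Chow--Mumford class} of $f$. The number $\lambda_f^d$ is the {\em Chow--Mumford volume}. We write $f\in\mathcal S(n,d,\Lambda)$ if $f$ has maximal variation, its general fiber is normal, and the coefficients of $\Delta$ lie in $\Lambda$.
\end{defn}

If $v(f)$ is fixed, then all the families map to one projective moduli space, and the denominator of $\lambda_f^d$ is bounded. Theorem \ref{thm-dcc} concerns infinitely many moduli spaces at once. Its proof also gives a counterpart of the boundedness theorem \cite[Theorem 1.1]{hmx18}.

\begin{cor}\label{cor-bdd}
Fix $n$, $d\geq 2$, and $\Lambda$ as above, and a number $c>0$. Then the fibers of all $f\in\mathcal S(n,d,\Lambda)$ with $\lambda_f^d=c$ form a bounded family. More precisely, these families map to finitely many moduli spaces of stable pairs, the images of their bases form a bounded family of subvarieties, and the moduli maps have bounded degree onto their images.
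\end{cor}

Theorem \ref{thm-dcc} is a combination of the next three theorems, each of which holds for every $d\geq 1$.

\begin{thm}[Lower bound for the relative volume]\label{thm-lower}
There is a constant $\delta=\delta(n,\Lambda)>0$ such that $w(f)\geq \delta^{n+d}$ for every $d\geq 1$ and every $f\in\mathcal S(n,d,\Lambda)$.
\end{thm}

\begin{thm}[Comparison of the volumes]\label{thm-ineq}
Let $f$ be a stable family with normal general fiber over a normal projective variety of dimension $d$. Then
$$
\lambda_f^d\geq v(f)^{d-1}w(f).
$$
In particular, $\lambda_f^d\geq \delta^{n+d}v(f)^{d-1}$ for every $f\in \mathcal S(n,d,\Lambda)$.
\end{thm}

Thus, for $d\geq 2$, an upper bound for the Chow--Mumford volume forces an upper bound for the fiber volume. The exponent $d-1$ is optimal (see Example \ref{ex-abelian}). Stable pairs of bounded volume still do not form a bounded family, and this is dealt with by the third theorem.

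\begin{thm}[Families of bounded fiber volume]\label{thm-seq}
Let $f_1,f_2,\ldots$ be a sequence in $\mathcal S(n,d,\Lambda)$ such that $v(f_i)$ and $\lambda_{f_i}^d$ are bounded from above. Then there are $i<j$ such that $\lambda_{f_i}^d\leq \lambda_{f_j}^d$, and such that $v(f_i)=v(f_j)$ if equality holds.
\end{thm}

Theorem \ref{thm-lower} has two further consequences. Let $\Aut(f)$ be the group of automorphisms of $(X,\Delta)$ over $B$.

\begin{cor}\label{cor-aut}
There is a constant $C=C(n,\Lambda)$ such that $|\Aut(f)|\leq C^{n+d}\,w(f)$ for every $d\geq 1$ and every $f\in\mathcal S(n,d,\Lambda)$.
\end{cor}

\begin{cor}\label{cor-fol}
Let $f:X\to B$ be a locally stable family of relative dimension $n$ with klt general fiber over a smooth projective variety, and let $\mathcal F$ be the foliation induced by $f$. If $K_{\mathcal F}$ is big, then $\vol(K_{\mathcal F})\geq \delta^{\dim X}$, where $\delta>0$ depends only on $n$.
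\end{cor}

\begin{say}[Earlier work]\label{say-earlier}
The closest work is that of Codogni, Patakfalvi, and Tasin \cite{cpt}. For families with a klt fiber, they prove a uniform lower bound $\lambda_f^d\geq\delta^d$. They also prove Theorem \ref{thm-lower} and Corollaries \ref{cor-aut} and \ref{cor-fol} for such families when the base is a curve. In \cite[Section 1.3]{cpt}, they ask whether $w(f)$ and $\lambda_f^d$ are related, for $d\geq 2$, in terms of $n$, $d$, and $\Lambda$ only. Since $v(f)$ is bounded from below by \cite{hmx14}, Theorem \ref{thm-ineq} gives $w(f)\leq C(n,\Lambda)^{d-1}\lambda_f^d$. Example \ref{ex-abelian} shows that in general there is no bound in the other direction.

Han, Jiao, Li, and Liu \cite{hjll} prove that $w(f)$ lies in a discrete set when $v(f)$ is fixed. Their lower bound depends on $v(f)$. Fan \cite{fan} treats the DCC for volumes of foliations under the assumption that the foliations and their leaves are birationally bounded.

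We use Fujino's semipositivity theorem \cite{fujino}, its effective refinement in \cite{cpt}, and the ampleness of the Chow--Mumford class \cite{px}. The reduction to toroidal valuations, combined with the deformation invariance of log plurigenera, is the method of \cite{hmx13} and \cite{hmx18}. We organize it by means of a well-quasi-ordering, in the spirit of Maclagan's theorem on monomial ideals \cite{maclagan}.
\end{say}

\begin{rem}\label{rem-limits}
(1) For $d=1$, we obtain the DCC only when $v(f)$ is bounded. Corollary \ref{cor-bdd} is false for $d=1$, by Example \ref{ex-abelian}.

(2) Our bases are varieties, not stacks. For this reason, Corollary \ref{cor-fol} does not cover foliations with multiple leaves, and we do not settle the general question on volumes of foliations in \cite{hl} and \cite[Section 3]{cascini}. We also do not prove the DCC for $w(f)$.
\end{rem}

The paper is organized as follows. Section \ref{sec2} describes log canonical rings by monomial conditions and contains two elementary lemmas. Section \ref{sec3} states the known results that we need. The theorems are proved in Section \ref{sec4}, and the corollaries in Section \ref{sec5}.

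The ground field is $\mathbb C$. We also work over algebraic closures of function fields, which are abstractly isomorphic to $\mathbb C$. Varieties are irreducible, and boundaries have rational coefficients. Our terminology follows \cite{km} and \cite{kollar23}. We may and do assume that $0,1\in\Lambda$.

\section{Preliminaries}\label{sec2}

It is convenient to view all log canonical rings in one birational class as subrings of the ring of rational pluricanonical forms.

\begin{say}[Log canonical rings]\label{say-rings}
Let $(F,\Delta)$ be a projective log canonical pair. For a prime divisor $E$ over $F$, we denote its log discrepancy by $A_{F,\Delta}(E)$. For a rational $m$-canonical form $s$, we set $\nu_E(s)=\ord_E(s)+m$. The log canonical ring $R(F,\Delta)$ has graded pieces
$$
R_m(F,\Delta)=\{s\mid \nu_E(s)\geq m(1-\coeff_E\Delta)\text{ for every prime divisor $E$ on $F$}\}.
$$
By pulling back the effective divisor $\Div(s)+m\Delta$, we get
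\begin{equation}\label{eq-val}
\nu_E(s)\geq mA_{F,\Delta}(E)
\end{equation}
for every $s\in R_m(F,\Delta)$ and every $E$ over $F$.

We call $(F,\Delta)$ a {\em normal stable pair} if $K_F+\Delta$ is ample. In this case $F=\Proj R(F,\Delta)$, and for each $E$ equality holds in \eqref{eq-val} for some $m>0$ and some $s$. Hence the ring of forms $R(F,\Delta)$ determines the pair.
\end{say}

The following fact is standard.

\begin{lem}\label{lem-model}
Let $(Y,\Gamma)$ be a projective log smooth pair, and let $(F,\Delta)$ be a normal stable pair birational to it with $R(Y,\Gamma)=R(F,\Delta)$. Then $(F,\Delta)$ is the log canonical model of $(Y,\Gamma)$, and $(Y,\Gamma)$ has a good minimal model.
\end{lem}
\begin{proof}
Take a common resolution with morphisms $p$ to $Y$ and $q$ to $F$. By \ref{say-rings}, the divisor $G=p^*(K_Y+\Gamma)-q^*(K_F+\Delta)$ is effective. Let $G'$ be the sum of $G$ and all $p$-exceptional divisors. For divisible $m$, the divisors $mq^*(K_F+\Delta)$ and $m(q^*(K_F+\Delta)+G')$ have the same sections. As $K_F+\Delta$ is ample, $G'$ is $q$-exceptional. This is the first assertion. The second follows from it by \cite[Lemma 2.9.1]{hmx18}.
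\end{proof}

\begin{say}[Monomial conditions]\label{say-cond}
Let $(Z,\Sigma)$ be a projective log smooth pair with $\Sigma$ reduced. Let $W$ be a stratum of $\Sigma$ of codimension $r\geq 1$ in $Z$. At a general point of $W$, choose coordinates $x_1,\ldots,x_n$ with $\Sigma=(x_1\cdots x_r=0)$, and write an $m$-canonical form as
$$
s=g\left(\frac{dx_1\wedge\cdots\wedge dx_n}{x_1\cdots x_r}\right)^{m}.
$$
For $u\in\mathbb Z_{>0}^r$, let $\nu_{W,u}(s)$ be the value on $g$ of the monomial valuation at the generic point of $W$ which gives $x_j$ the weight $u_j$. If $u$ is primitive, then $\nu_{W,u}=\nu_E$ for a prime divisor $E=E(W,u)$ over $Z$. These are exactly the divisors with $A_{Z,\Sigma}(E)=0$. All other divisors have $A_{Z,\Sigma}(E)\geq 1$, because this number is an integer.

A {\em set of conditions} is a finite set $S$ of triples $(W,u,c)$, with $u$ primitive and $c\in\Lambda$, in which each $(W,u)$ occurs at most once. It defines a ring $R(S)$ by
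$$
R_m(S)=\{s\in R_m(Z,\Sigma)\mid \nu_{W,u}(s)\geq m(1-c)\text{ for all }(W,u,c)\in S\}.
$$
There is a sequence of blow-ups of strata $Z_S\to Z$ such that every $E(W,u)$ occurring in $S$ is a divisor on $Z_S$. Give these divisors the coefficients $c$, and give the other components of the inverse image of $\Sigma$ the coefficient one. The resulting log smooth pair $(Z_S,\Theta_S)$ satisfies $R(Z_S,\Theta_S)=R(S)$.

We write $(W,u,c)\leq (W',u',c')$ if $W=W'$, $u_j\leq u'_j$ for all $j$, and $c\leq c'$. We write $S\preceq S'$ if every element of $S'$ is greater than or equal to some element of $S$. For $s\in R_m(Z,\Sigma)$ the function $g$ is regular, so $\nu_{W,u}(s)$ is nondecreasing in $u$. Therefore
\begin{equation}\label{eq-mono}
S\preceq S'\quad\Longrightarrow\quad R(S)\subset R(S').
\end{equation}
\end{say}

\begin{defn}\label{def-dagger}
Let $(F,\Delta)$ and $(F',\Delta')$ be normal pairs with a given birational map $F\dashrightarrow F'$. We say that $(F',\Delta')$ is {\em adapted to} $(F,\Delta)$ if every prime divisor on $F'$ not contained in $\Supp\Delta'$ is the strict transform of a prime divisor on $F$ not contained in $\Supp \Delta$.
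\end{defn}

Suppose that $(F',\Delta')$ is adapted to $(F,\Delta)$. Let $Z\to F'$ be a log resolution, and let $\Sigma$ be the reduced sum of the exceptional divisors and the strict transform of $\Delta'$. Then $(Z,\Sigma)$ is adapted to $(F,\Delta)$ as well. We refer to $(Z,\Sigma)$ simply as a log resolution of $(F',\Delta')$.

\begin{lem}\label{lem-cond}
Let $(F,\Delta)$ be a normal stable pair with coefficients in $\Lambda$. Let $(Z,\Sigma)$ be as in \ref{say-cond} and adapted to $(F,\Delta)$. Then $R(F,\Delta)=R(S)$ for some set of conditions $S$.
\end{lem}
\begin{proof}
Let $S$ consist of the triples $(W,u,\coeff_E\Delta)$ for which $E=E(W,u)$ is a divisor on $F$. Such an $E$ is a component of $\Sigma$ or is contracted by $F\dashrightarrow Z$, so $S$ is finite.

Let $s\in R_m(F,\Delta)$. By \eqref{eq-val}, we have $\nu_E(s)\geq 0$ for the components $E$ of $\Sigma$. By adaptedness, $\nu_E(s)\geq m$ for all other prime divisors $E$ on $Z$. Hence $s\in R_m(Z,\Sigma)$, and then $s\in R_m(S)$.

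Conversely, let $s\in R_m(S)$ and let $E$ be a prime divisor on $F$. If $A_{Z,\Sigma}(E)=0$, then the inequality required at $E$ is one of the conditions in $S$. Otherwise $\nu_E(s)\geq mA_{Z,\Sigma}(E)\geq m$ by \eqref{eq-val}. Hence $s\in R_m(F,\Delta)$.
\end{proof}

Without the coordinate $c$, the next lemma is the theorem of \cite{maclagan}.

\begin{lem}\label{lem-wqo}
Every sequence of sets of conditions on $(Z,\Sigma)$ has an infinite subsequence $S_{i_1}\preceq S_{i_2}\preceq\cdots$.
\end{lem}
\begin{proof}
Let $Q$ be the set of all triples $(W,u,c)$, where now $u$ need not be primitive. It is the disjoint union of finitely many products $\mathbb Z_{>0}^r\times\Lambda$ of well-ordered sets. Let $D(S)$ be the set of elements of $Q$ which are not greater than or equal to any element of $S$. Then $S\preceq S'$ if and only if $D(S)\subset D(S')$.

A {\em box} is a subset of one of these products of the form $\{x\mid x_j<b_j\text{ for all }j\}$, where $b_j$ is an element of the $j$-th factor or $\infty$. The complement of $\{x\mid x\geq a\}$ is a finite union of boxes, and an intersection of two boxes in the same product is a box. Thus $D(S)$ is a finite union of boxes. Finite products and finite disjoint unions of well-quasi-ordered sets are well-quasi-ordered, so the boxes are well-quasi-ordered by inclusion. By Higman's lemma \cite{higman}, so are finite unions of boxes. Every sequence in a well-quasi-ordered set has an infinite nondecreasing subsequence.
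\end{proof}

\begin{lem}\label{lem-semicont}
Let $\mathcal U\to T$ be a smooth morphism of varieties of relative dimension $d$, and let $\varphi:\mathcal U\to\mathbb P^N$ be a morphism. For a closed point $t\in T$, let $\ell(t)$ be the cardinality of $\mathcal U_t\cap\varphi^{-1}(\Pi)$, where $\Pi$ is cut out by $d$ general linear forms. Then $\ell(t')\geq \ell(t)$ for all $t'$ in a Zariski open neighborhood of $t$.
\end{lem}
\begin{proof}
Choose $\Pi$ general for $t$. Let $Q\subset\varphi^{-1}(\Pi)$ be the open subset where the $d$ equations have independent differentials along the fibers. Then $Q\to T$ is \'etale, and $Q_t$ has $\ell(t)$ points by Bertini's theorem. The set of $t'$ for which $Q_{t'}$ has at least $\ell(t)$ points is open. Indeed, it is the image of the complement of the diagonals in the $\ell(t)$-fold fiber product of $Q$ over $T$. Transversal intersection points persist under small perturbations of $\Pi$, so $\ell(t')\geq \#Q_{t'}$.
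\end{proof}

\section{A brief review of stable families}\label{sec3}

\begin{defn}[Stable families]\label{def-stable}
Let $B$ be a normal variety. A {\em locally stable family} $f:(X,\Delta)\to B$ is a flat projective morphism with connected fibers, together with an effective $\mathbb Q$-divisor $\Delta$, with the following properties. The support of $\Delta$ contains no generic point of a fiber and no codimension one singular point of a fiber, $K_{X/B}+\Delta$ is $\mathbb Q$-Cartier, and every fiber $(X_b,\Delta_b)$ is semi-log-canonical. The family is {\em stable} if $K_{X/B}+\Delta$ is $f$-ample. A stable family has {\em maximal variation} if a general fiber is isomorphic, as a pair, to only finitely many other fibers.
\end{defn}

The numbers $v(f)$, $w(f)$, and $\lambda_f^d$ do not change when we pull $f$ back to a resolution of $B$. If $B$ is smooth and the general fiber is normal, then $X$ is normal.

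\begin{say}[Criterion for local stability]\label{say-crit}
Let $B$ be smooth and let $X$ be normal. Let $f:X\to B$ be projective and surjective with connected fibers, and let $\Delta\geq 0$ be such that $K_X+\Delta$ is $\mathbb Q$-Cartier. By \cite[Corollary 4.55]{kollar23}, $f$ is locally stable if and only if the following holds.
\begin{itemize}
\item[$(*)$] For every open set $U\subset B$ and every reduced simple normal crossing divisor $D$ on $U$, the pair $(X,\Delta+f^*D)$ is log canonical over $U$.
\end{itemize}
Since $f^*D$ comes from the base, property $(*)$ passes to the log canonical model over $B$. Hence this model is a stable family whenever it exists.
\end{say}

\begin{say}[Moduli spaces]\label{say-moduli}
Fix $n$, $k$, and $v$. The $n$-dimensional stable pairs $(F,\Delta)$ of volume $v$ with $k\Delta$ integral have a projective coarse moduli space $M$. There is a finite surjective morphism $M'\to M$ from a normal scheme which is the moduli map of a stable family (see \cite[Theorem 4.1]{kollar23} and \cite[Corollary 6.19]{kp}). The Chow--Mumford class commutes with base change and descends to a $\mathbb Q$-line bundle $\lambda_M$ on $M$, which is ample by \cite[Theorem 1.2]{px}.

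Thus $\lambda_f\equiv\mu^*\lambda_M$, where $\mu:B\to M$ is the moduli map of $f$. In particular, $\lambda_f$ is nef, and $\lambda_f^d>0$ if and only if $f$ has maximal variation.
\end{say}

A locally free sheaf $\mathcal E$ on a projective variety is {\em big} if $S^a\mathcal E\otimes \mathcal O(-A)$ is generically generated by global sections for some ample divisor $A$ and some $a>0$.

\begin{thm}[Positivity]\label{thm-pos}
Let $f:(X,\Delta)\to B$ be a stable family over a smooth projective variety, and set $L=K_{X/B}+\Delta$.
\begin{itemize}
\item[(1)] $L$ is nef.
\item[(2)] Assume that $f$ has maximal variation and a klt fiber. Let $q\geq 2$ be an integer such that $q\Delta$ is integral and $f_*\mathcal O_X(qL)\neq 0$. Then $f_*\mathcal O_X(2qL)$ is locally free, nef, and big.
\end{itemize}
\end{thm}

For (1), we may assume that $B$ is a curve. Then $f_*\mathcal O_X(mL)$ is nef for divisible $m$ by \cite[Theorem 1.11]{fujino}, and it generates $\mathcal O_X(mL)$. Part (2) is \cite[Theorem 1.1 and Proposition 3.3]{cpt}.

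\begin{thm}[Boundedness]\label{thm-hmx}
Fix $n$ and $\Lambda$. Consider $n$-dimensional projective log canonical pairs $(F,\Gamma)$ with coefficients in $\Lambda$ and with $K_F+\Gamma$ big.
\begin{itemize}
\item[(1)] There is $\beta=\beta(n,\Lambda)\in(0,1)$ such that $K_F+\beta\Gamma$ is always big.
\item[(2)] There is $m=m(n,\Lambda)$ such that $R_m(F,\Gamma)$ always defines a birational map.
\item[(3)] Fix $\varepsilon>0$ and $v_0>0$. The pairs for which $K_F+\Gamma$ is ample of volume at most $v_0$, and all log discrepancies are at least $\varepsilon$, have only finitely many volumes.
\end{itemize}
\end{thm}

For (1), see \cite[Lemma 7.3]{hmx14} and \cite[Theorem 8.1]{bz}. Part (2) is \cite[Theorem 1.3]{hmx14}. The pairs in (3) are log birationally bounded by (2) and \cite[Theorem 3.1]{hmx13}, hence bounded by \cite[Theorem 1.6]{hmx14}. After stratifying and taking log resolutions, the finiteness follows from the deformation invariance of the volume \cite[Theorem 1.8]{hmx13}.

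\section{Proof of the theorems}\label{sec4}

We begin with two lemmas. The first says that all three volumes are monotone in the log canonical ring of the generic fiber.

\begin{lem}\label{lem-compare}
Let $f:(X,\Delta)\to B$ and $f':(X',\Delta')\to B$ be stable families with normal general fibers over a smooth projective variety of dimension $d$. Let $X\dashrightarrow X'$ be a birational map over $B$. Assume that the log canonical ring of the geometric generic fiber of $f'$ is contained in that of $f$. Then
$$
v(f')\leq v(f),\qquad w(f')\leq w(f),\qquad \lambda_{f'}^d\leq\lambda_f^d.
$$
If $\lambda_{f'}^d=\lambda_f^d>0$, then $v(f')=v(f)$.
\end{lem}
\begin{proof}
Let $\widetilde X$ be a common resolution, with structure morphism $g:\widetilde X\to B$, and choose compatible canonical divisors. Let $P$ and $P'$ be the pull-backs of $K_{X/B}+\Delta$ and $K_{X'/B}+\Delta'$. They are nef by Theorem \ref{thm-pos}. We claim that $G=P-P'$ is effective.

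Let $U\subset B$ be an affine open set with trivial canonical sheaf, and let $m$ be sufficiently divisible. Over $U$, the sheaf $\mathcal O_{X'}(m(K_{X'}+\Delta'))$ is generated by $m$-canonical forms $\sigma$ with $\Div(\sigma)+m\Delta'\geq 0$. It is enough to show that every such $\sigma$ satisfies $\Div(\sigma)+m\Delta\geq 0$ on $f^{-1}(U)$. Along horizontal divisors, this is the assumption on the rings. Let $E$ be a vertical prime divisor on $f^{-1}(U)$. Since $f$ is flat, $D=f(E)$ is a prime divisor. Shrinking $U$, we may assume that $D$ is smooth with equation $t$. The pair $(X',\Delta'+f'^*D)$ is log canonical over $U$, and
$$
\Div(\sigma/t^m)+m(\Delta'+f'^*D)\geq 0.
$$
Hence $\ord_E(\sigma/t^m)\geq -m$. The fibers of $f$ are reduced, so $\ord_E(t)=1$. Thus $\ord_E(\sigma)\geq 0$, and the claim follows.

We have $P^j-P'^j=G\cdot\sum_{a=0}^{j-1}P^aP'^{j-1-a}$. Therefore $P^j-P'^j$ has nonnegative intersection with every product of $n+d-j$ nef classes. The cases $j=n$ and $j=n+d$ give the first two inequalities. The case $j=n+1$ gives
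$$
\lambda_f^d\geq \lambda_f^{d-1}\lambda_{f'}\geq\cdots\geq\lambda_{f'}^d.
$$

Suppose that $\lambda_{f'}^d=\lambda_f^d>0$. Let $\mu$ be the moduli map of $f$. Let $C\subset B$ be the intersection of $d-1$ general members of a base point free multiple of $\mu^*\lambda_M$. By Bertini's theorem, $Y=g^{-1}(C)$ is a smooth variety of dimension $n+1$ which is not contained in $\Supp G$. Since $\lambda_f^d=\lambda_f^{d-1}\lambda_{f'}$, the nef divisors $P|_Y$ and $P|_Y-G|_Y$ have the same positive volume. Subtracting a nonzero effective divisor from a nef and big divisor strictly decreases the volume (see \cite[Theorem A]{fkl}). Hence $G|_Y=0$. Restricting to a general fiber of $Y\to C$, we obtain $v(f')=v(f)$.
\end{proof}

The second lemma is a uniform version of the perturbation to klt families used in \cite{px}. It is essential for us that the base does not change.

\begin{lem}\label{lem-round}
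There is an integer $k=k(n,\Lambda)\geq 2$ with the following property. Let $f:(X,\Delta)\to B$ be a member of $\mathcal S(n,d,\Lambda)$ with $B$ smooth. Then there are a stable family $f^\flat:(X^\flat,\Delta^\flat)\to B$ and a birational map $X\dashrightarrow X^\flat$ over $B$ such that:
\begin{itemize}
\item[(1)] $k\Delta^\flat$ is integral, and all log discrepancies of $(X^\flat,\Delta^\flat)$ and of its general fiber are at least $1/k$;
\item[(2)] $v(f^\flat)\leq v(f)$, $w(f^\flat)\leq w(f)$, and $\lambda_{f^\flat}^d\leq \lambda_f^d$;
\item[(3)] the general fibers and the geometric generic fiber of $f^\flat$ are adapted to the corresponding fibers of $f$;
\item[(4)] $f^\flat$ has maximal variation.
\end{itemize}
\end{lem}
\begin{proof}
\setcounter{step}{0}
We construct $f^\flat$ in Step \ref{step-r1}, and check its variation in Step \ref{step-r2}.
\begin{step}\label{step-r1}
Let $\beta$ be as in Theorem \ref{thm-hmx}, and let $a_0$ be the least positive element of $\Lambda$. Choose $k$ with $1/k<(1-\beta)a_0$. For positive $a\in\Lambda$, we set $a^\flat=(\lceil ka\rceil-1)/k$. Then
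$$
0<\beta a\leq a^\flat<a.
$$
For a birational morphism $Y\to X$, let $\Delta_Y$ be the strict transform of $\Delta$ plus the reduced exceptional divisor. Let $\Delta_Y^\flat$ be obtained from $\Delta_Y$ by replacing each positive coefficient $a$ with $a^\flat$.

Take a $\mathbb Q$-factorial dlt modification $Y\to X$ (see \cite[Corollary 1.36]{kollar13}). Then $K_Y+\Delta_Y$ is the pull-back of $K_X+\Delta$, and $(Y,\Delta_Y^\flat)$ is klt. Only finitely many exceptional divisors over $Y$ have log discrepancy less than $1/k$ with respect to $(Y,\Delta_Y^\flat)$. By \cite[Corollary 1.4.3]{bchm}, there is a projective birational morphism $\rho:Y'\to Y$ from a $\mathbb Q$-factorial variety which extracts exactly these divisors. They have coefficient $1-1/k$ in $\Delta^\flat_{Y'}$, so
\begin{equation}\label{eq-round}
K_{Y'}+\Delta_{Y'}^\flat\leq \rho^*(K_Y+\Delta_Y^\flat)\leq\rho^*(K_Y+\Delta_Y).
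\end{equation}
It follows that $(Y',\Delta^\flat_{Y'})\to B$ satisfies $(*)$, and that all log discrepancies of $(Y',\Delta_{Y'}^\flat)$ are at least $1/k$.

Let $Y''\to Y'$ be a log resolution of $(Y',\Delta_{Y'})$. On a general fiber, $K_{Y''}+\Delta_{Y''}$ is big, and hence so is $K_{Y''}+\beta\Delta_{Y''}$. Pushing forward, we see that $K_{Y'}+\Delta_{Y'}^\flat$ is big over $B$. Let $(X^\flat,\Delta^\flat)$ be the log canonical model of $(Y',\Delta^\flat_{Y'})$ over $B$, which exists by \cite{bchm}. It is a stable family by \ref{say-crit}.

Log discrepancies do not decrease on passing to this model, which gives (1). Property (2) follows from \eqref{eq-round} and Lemma \ref{lem-compare}. The map $Y'\dashrightarrow X^\flat$ extracts no divisors, and $\Supp\Delta^\flat_{Y'}=\Supp \Delta_{Y'}$. Therefore $X^\flat\setminus\Supp\Delta^\flat$, after removing a closed subset of codimension at least two, is identified with an open subset of $X\setminus\Supp\Delta$. Restricting to fibers gives (3).
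\end{step}
\begin{step}\label{step-r2}
Let $U\subset B$ be a dense open set over which the fibers of both families are normal, (3) holds, and the moduli map of $f$ is quasi-finite. Fix $b_0\in U$ and a log resolution $(Z,\Sigma)$ of the fiber of $f^\flat$ over $b_0$. Suppose that the fiber of $f^\flat$ over $b\in U$ is isomorphic to the fiber over $b_0$. Then $(Z,\Sigma)$ is adapted to $(X_b,\Delta_b)$. By Lemma \ref{lem-cond} and \ref{say-rings}, the pair $(X_b,\Delta_b)$ is determined up to isomorphism by a set of conditions on $(Z,\Sigma)$. There are only countably many sets of conditions, so there are only countably many such $b$. Thus the moduli map of $f^\flat$ has countable fibers on $U$. These fibers are therefore finite, which proves (4).\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
We may assume that $B$ is smooth. By Lemma \ref{lem-round}, we may replace $f$ with $f^\flat$. By Theorem \ref{thm-hmx} (2), there is a multiple $q$ of $k$, depending only on $n$ and $k$, such that $qL$ defines a birational map on the general fiber. By Theorem \ref{thm-pos}, the sheaf $\mathcal E=f_*\mathcal O_X(2qL)$ is locally free, nef, and big.

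The image of $f^*\mathcal E\to\mathcal O_X(2qL)$ is a fractional ideal on $X$. Take a resolution $p:\widetilde X\to X$ on which it generates an invertible fractional ideal $\mathcal O_{\widetilde X}(H)$, and set $g=f\circ p$. Locally, $\mathcal O_{\widetilde X}(H)$ is generated by a rational function $h$ with $\Div(h)+2qL\geq 0$ on an open subset of $X$. Hence $H\leq 2qp^*L$.

The line bundle $\mathcal O_{\widetilde X}(H)$ is a quotient of $g^*\mathcal E$, so $H$ is nef. Since $\mathcal E$ is big, $aH-g^*A$ is linearly equivalent to an effective divisor for some $a>0$ and some ample $A$ on $B$. Since $H$ is big on the general fiber, $H+tg^*A$ is big for $t\gg 0$. Thus
$$
(1+ta)H=(H+tg^*A)+t(aH-g^*A)
$$
is big. As $H$ is a nef and big Cartier divisor, we obtain
$$
(2q)^{n+d}w(f)=\vol(2qp^*L)\geq H^{n+d}\geq 1.
$$
We can take $\delta=1/(2q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ineq}]
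We may assume that $B$ is smooth. Set $A=\lambda_f+\varepsilon A_0$, where $A_0$ is ample and $\varepsilon>0$. The Khovanskii--Teissier inequality for the nef classes $L$ and $f^*A$ (see \cite[Section 1.6]{laz}) gives
$$
\left(L^{n+1}\cdot f^*A^{d-1}\right)^d\geq L^{n+d}\cdot\left(L^n\cdot f^*A^d\right)^{d-1}=w(f)\left(v(f)A^d\right)^{d-1}.
$$
On the other hand, $L^{n+1}\cdot f^*A^{d-1}=\lambda_f\cdot A^{d-1}\leq A^d$. Since $A^d>0$, we get $A^d\geq v(f)^{d-1}w(f)$. Now let $\varepsilon$ tend to zero. The last assertion follows from Theorem \ref{thm-lower}.
\end{proof}

In the proof of Theorem \ref{thm-seq}, we have to compare families over different covers of one variety. We use the following normalization.

\begin{say}\label{say-c}
Let $K$ be the function field of a variety of dimension $d$, and let $(F,\Delta)$ be a normal stable pair over $\overline K$. Lift its moduli point to the cover $M'$ of \ref{say-moduli}. This shows that $(F,\Delta)$ is the geometric generic fiber of a stable family $h$ over a smooth projective model of a finite extension $K'\subset\overline K$ of $K$. We set
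$$
c_K(F,\Delta)=\frac{\lambda_h^d}{[K':K]}.
$$
This number depends only on $K$ and on the moduli point, because $\lambda_h$ is pulled back from $M$. Given two birational pairs, we can use the same model for both and assume that the birational map is defined over $K'$. So Lemma \ref{lem-compare} gives
\begin{equation}\label{eq-c}
R(F',\Delta')\subset R(F,\Delta)\quad\Longrightarrow\quad c_K(F',\Delta')\leq c_K(F,\Delta).
\end{equation}
If the two numbers are equal and positive, then the two pairs have the same volume.
\end{say}

\begin{proof}[Proof of Theorem \ref{thm-seq}]
\setcounter{step}{0}
We pass to subsequences freely, and we assume that the base $B_i$ of $f_i$ is smooth. In Steps \ref{step-s1} and \ref{step-s2}, we put the families $f_i^\flat$ into a single family. In Step \ref{step-s3}, we encode $f_i$ by a set of conditions. In Step \ref{step-s4}, we deform $f_1$ and compare it with $f_j$ for large $j$.

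\begin{step}\label{step-s1}
By Lemma \ref{lem-round} and Theorem \ref{thm-hmx} (3), we may assume that $v(f_i^\flat)$ is constant. Then the families $f_i^\flat$ have generically finite moduli maps $B_i\to M$ to one moduli space $M$. Let $V_i\subset M$ be the image of $B_i$. We have
$$
\deg(B_i/V_i)\,(\lambda_M^d\cdot V_i)=\lambda_{f_i^\flat}^d\leq\lambda_{f_i}^d.
$$
A fixed multiple of $\lambda_M$ is an ample line bundle, so both factors on the left are bounded. We may assume that $e=\deg(B_i/V_i)$ does not depend on $i$.

Let $V_i'\subset M'$ be a subvariety which maps onto $V_i$. Since $M'\to M$ is finite, the degree of $V_i'\to V_i$ is bounded. Hence the $V_i'$ have bounded degree with respect to the pull-back of $\lambda_M$, and they have only finitely many Hilbert polynomials.
\end{step}

\begin{step}\label{step-s2}
Let $t_i$ be the point of the Hilbert scheme of $M'$ given by $V_i'$. Let $T$ be minimal among the closed subsets which contain $t_i$ for infinitely many $i$, and discard the other indices. Then $T$ is irreducible, possibly a point, and:
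\begin{itemize}
\item[$(**)$] every nonempty open subset of $T$ contains $t_i$ for all but finitely many $i$.
\end{itemize}
This property survives if we shrink $T$. It also survives if we replace $T$ with a variety finite and surjective over it and lift the points $t_i$.

Shrinking $T$, we may assume that $T$ is smooth and that the universal subscheme $\mathcal V\subset M'\times T$ is integral. Pull back the stable family on $M'$ to the smooth locus of $\mathcal V\to T$. Its fibers over general points of $V_i'$ are klt, so its general fiber is klt. We choose a log resolution of the geometric generic fiber and spread it out. This gives a variety $\mathcal U$, finite and \'etale over a dense open subset of $\mathcal V$, and a projective log smooth family
$$
(\mathcal Z,\Sigma)\to\mathcal U
$$
which is a fiberwise log resolution of the pulled-back stable family. We choose the cover $\mathcal U$ so that all strata of $\Sigma$ have irreducible fibers over $\mathcal U$.

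Replace $T$ with its normalization in the function field of $\mathcal U$ and shrink it again. Then we may assume that $T$ is smooth and that $\mathcal U\to T$ is smooth and surjective with irreducible fibers. Set $U_i=\mathcal U_{t_i}$. The moduli map $U_i\to V_i$ is dominant and generically finite of bounded degree. We may assume that this degree $e'$ does not depend on $i$.
\end{step}

\begin{step}\label{step-s3}
Let $K_i$ be the function field of $V_i$, and embed the function fields of $B_i$ and $U_i$ in $\overline{K}_i$ over $K_i$. Let $(F_i,\Delta_i)$, $(F_i^\flat,\Delta_i^\flat)$, and $(Z_i,\Sigma_i)$ be the resulting geometric generic fibers of $f_i$, of $f_i^\flat$, and of $(\mathcal Z,\Sigma)|_{U_i}$. By definition,
\begin{equation}\label{eq-e}
\lambda_{f_i}^d=e\,c_{K_i}(F_i,\Delta_i).
\end{equation}
The stable pair resolved by $(Z_i,\Sigma_i)$ defines the same $\overline K_i$-point of $M$ as $(F_i^\flat,\Delta_i^\flat)$, so these two stable pairs are isomorphic. By Lemma \ref{lem-round} (3), $(Z_i,\Sigma_i)$ is adapted to $(F_i,\Delta_i)$.

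The strata of each $\Sigma_i$ correspond bijectively to those of $\Sigma$. Thus one set of conditions $S$ makes sense on all the pairs $(Z_i,\Sigma_i)$. We write $R^{(i)}(S)$ for the ring that it defines on $(Z_i,\Sigma_i)$. By Lemma \ref{lem-cond}, there are sets of conditions $S_i$ with
$$
R(F_i,\Delta_i)=R^{(i)}(S_i).
$$
By Lemma \ref{lem-wqo}, after passing to a subsequence and renumbering, we have $S_1\preceq S_j$ for every $j$.
\end{step}

\begin{step}\label{step-s4}
Perform the blow-ups of \ref{say-cond} for $S_1$ on the whole family $(\mathcal Z,\Sigma)$. We obtain a projective log smooth family $(\mathcal Z',\Theta)\to\mathcal U$. Its geometric generic fiber over $U_j$ has log canonical ring $R^{(j)}(S_1)$. For $j=1$, this fiber has a good minimal model by Lemma \ref{lem-model}. So does the fiber over a general closed point of $U_1$.

We now apply \cite[Theorem 1.2 and Corollary 1.4]{hmx18}. These results say that if one closed fiber of a projective log smooth family over a smooth variety has a good minimal model, then the family has a good minimal model over the base, and the formation of its relative log canonical ring commutes with restriction to every fiber in divisible degrees. Hence $(\mathcal Z',\Theta)$ has a log canonical model $h$ over $\mathcal U$, whose fibers are the log canonical models of the fibers. By \ref{say-crit}, $h$ is a stable family. Let $(G_j,\Gamma_j)$ be its geometric generic fiber over $U_j$. Then $(G_1,\Gamma_1)\simeq(F_1,\Delta_1)$, and all the pairs $(G_j,\Gamma_j)$ have volume $v(f_1)$. By \eqref{eq-mono},
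\begin{equation}\label{eq-incl}
R(G_j,\Gamma_j)=R^{(j)}(S_1)\subset R^{(j)}(S_j)=R(F_j,\Delta_j).
\end{equation}

Let $\varphi:\mathcal U\to M_1$ be the moduli map of $h$, and embed $M_1$ in a projective space by a multiple $m\lambda_{M_1}$. In the notation of Lemma \ref{lem-semicont}, we have
$$
\ell(t_j)=m^de'\,c_{K_j}(G_j,\Gamma_j).
$$
By Lemma \ref{lem-semicont} and $(**)$, there is $j>1$ with $\ell(t_j)\geq\ell(t_1)$. Together with \eqref{eq-c}, \eqref{eq-e}, and \eqref{eq-incl}, this gives
$$
\lambda_{f_1}^d=e\,c_{K_1}(G_1,\Gamma_1)\leq e\,c_{K_j}(G_j,\Gamma_j)\leq e\,c_{K_j}(F_j,\Delta_j)=\lambda_{f_j}^d.
$$
If $\lambda_{f_1}^d=\lambda_{f_j}^d$, then the second inequality is an equality of positive numbers. By \ref{say-c}, the pairs $(G_j,\Gamma_j)$ and $(F_j,\Delta_j)$ then have the same volume, that is, $v(f_1)=v(f_j)$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dcc}]
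Suppose that $\lambda_{f_1}^d>\lambda_{f_2}^d>\cdots$ with $f_i\in\mathcal S(n,d,\Lambda)$. By Theorem \ref{thm-ineq}, we have $v(f_i)^{d-1}\leq\delta^{-n-d}\lambda_{f_1}^d$. Since $d\geq 2$, the numbers $v(f_i)$ are bounded. This contradicts Theorem \ref{thm-seq}.
\end{proof}

The following example justifies the statements on optimality in Section \ref{sec1}.

\begin{ex}\label{ex-abelian}
Set $N=n+d$. Let $X$ be the $N$-th power of an elliptic curve, and let $B$ be its $d$-th power. For $j\geq 1$, consider
$$
f_j:X\to B,\qquad f_j(x)=(x_{n+1}-jx_1,\,x_{n+2},\ldots,x_N).
$$
Let $\mathcal L$ be the $(N+2)$-th power of the product principal polarization. It separates $N$-jets at every point. Hence, for each $x\in X$, vanishing to order greater than $N$ at $x$ along the fiber of $f_j$ imposes $\binom{n+N}{n}>N$ conditions on a section of $\mathcal L$. So a general $D_j\in|\mathcal L|$ restricts to every fiber as a divisor of multiplicity at most $N$ at every point. Set $\Delta_j=D_j/(N+1)$. Then $f_j:(X,\Delta_j)\to B$ is a stable family with klt fibers. The number $w(f_j)=\Delta_j^N$ does not depend on $j$, while $v(f_j)$ is a constant multiple of $1+j^2$.

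After a base change by an isogeny, the polarized abelian variety $X$ becomes the product of the fiber and the base. Computing there, we find
$$
\lambda_{f_j}^d=(n+1)^d\binom{n+d}{d}^{-1}v(f_j)^{d-1}w(f_j).
$$
In particular, $f_j$ has maximal variation. Thus the exponent $d-1$ in Theorem \ref{thm-ineq} cannot be increased. For $d\geq 2$, the Chow--Mumford volume is unbounded although $n$, $d$, $\Lambda$, and the relative volume are fixed. For $d=1$, the Chow--Mumford volume is constant although the fiber volume is unbounded.
\end{ex}

\section{Proof of the corollaries}\label{sec5}

\begin{proof}[Proof of Corollary \ref{cor-bdd}]
By Theorem \ref{thm-ineq}, $v(f)$ is bounded. If it took infinitely many values, then a sequence with pairwise distinct fiber volumes would contradict Theorem \ref{thm-seq}. So it takes finitely many values. By \cite[Theorem 1.1]{hmx18}, stable pairs of fixed dimension and volume with coefficients in $\Lambda$ are bounded, and their coefficients lie in a finite set. Applying this to the general fibers, we see that all our families map to finitely many moduli spaces $M$ as in \ref{say-moduli}. In particular, all their fibers are bounded. If $V\subset M$ is the image of $B$, then $\deg(B/V)(\lambda_M^d\cdot V)=c$. This bounds both $\deg(B/V)$ and the degree of $V$.
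\end{proof}

The next proof is the usual passage to the quotient, as in \cite{hmx13} and \cite{cpt}.

\begin{proof}[Proof of Corollary \ref{cor-aut}]
The group $G=\Aut(f)$ acts faithfully on the generic fiber, so it is finite. It also acts on the pull-back of $f$ to a resolution of $B$. Hence we may assume that $B$ is smooth. Let $\pi:X\to X'=X/G$ be the quotient, and write $K_X+\Delta=\pi^*(K_{X'}+\Delta')$. The coefficients of $\Delta'$ lie in the DCC set
$$
\Lambda'=\left\{1-\frac{1-a}{m}\;\middle|\; a\in\Lambda,\ m\in\mathbb Z_{>0}\right\}.
$$
Property $(*)$ descends along $\pi$ by \cite[Proposition 5.20]{km}, so $f':(X',\Delta')\to B$ is a stable family. We have $\lambda_{f'}\equiv\lambda_f/|G|$, and therefore $f'$ has maximal variation. By Theorem \ref{thm-lower},
$$
\frac{w(f)}{|G|}=w(f')\geq\delta(n,\Lambda')^{n+d}.
$$
We can take $C=1/\delta(n,\Lambda')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-fol}]
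Since $f$ is flat with reduced fibers, $K_{\mathcal F}\sim K_{X/B}$. By $(*)$, every divisor over $X$ which does not dominate $B$ has log discrepancy at least one. Hence $X$ is klt. The divisor $K_X$ is big over $B$, so the log canonical model $f^c:X^c\to B$ exists by \cite{bchm}. It is a stable family by \ref{say-crit}, and $w(f^c)=\vol(K_{X/B})>0$. By Theorem \ref{thm-ineq}, the Chow--Mumford volume of $f^c$ is positive, so $f^c$ has maximal variation. Now apply Theorem \ref{thm-lower}.
\end{proof}

\end{document}
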